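\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\ts}{\tau_{\mathrm{stat}}}
\newcommand{\mmse}{\mathrm{MMSE}_{\le D}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\ee}{\mathrm e}
\newcommand{\sM}{\mathsf M}
\newcommand{\sW}{\mathsf W}

\title{Computational thresholds for hidden weighted sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random copy of a known sparse graph $H$ is hidden in the complete graph on $n$ vertices. Its edges have weights drawn from $\cP$, and all other edges have weights drawn from $\cQ$. Hou and Liu located the statistical threshold for recovering the copy, and asked for a unified account of where computational-statistical gaps occur. We show that, in the low-degree framework, the gap is governed by expansion.

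We define a threshold $\tau_k$ from the connected subgraphs of $H$ with at most $k$ vertices, for $\log n\le k\le n$. For every bounded-degree $H$, if $\KL(\cP\|\cQ)\le(1-\eta)\tau_k$, then estimators of degree $o(k)$ recover nothing. For homogeneous $H$, if $\KL(\cP\|\cQ)\ge(1+\eta)\tau_k$, then an algorithm running in time $n^{O(k)}$ recovers almost everything. For connected regular edge-transitive graphs, $\tau_k$ is the statistical threshold divided by $1-\Phi(k)$, where $\Phi$ is the small-set expansion profile.

Among uniformly sparse graphs of bounded degree, hyperfinite graphs have no gap, while every regular expander has a gap that persists at all degrees $o(n)$. Inside that gap we determine the optimal low-degree error and attain it in polynomial time. For a random $d$-regular graph, estimators of degree $o(n)$ need $d/2$ times the statistically necessary divergence.

The main tool is a low-degree estimation bound for an arbitrary graph planted by a uniform permutation. It holds up to linear degree, even when detection is easy, and is proved by approximately inverting the planting operator.
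\end{abstract}

\section{Introduction}

Let $H$ be a known graph on $[n]$ with $m\ge1$ edges. We allow isolated vertices and identify graphs with their edge sets. Draw a uniform permutation $\sigma$ and put $H^*=\sigma(H)$. Given $H^*$, the pairs $e\in\binom{[n]}2$ receive independent weights $A_e$, with law $\cP$ if $e\in H^*$ and law $\cQ$ otherwise. Here $\cP\ll\cQ$, and $H,\cP,\cQ$ may depend on $n$. We write $L=\mathrm d\cP/\mathrm d\cQ$ and $\KL=\E_\cP\log L$, and $X$ denotes the indicator vector of $H^*$. We consider two guarantees.
\begin{itemize}
\item \emph{Almost exact recovery.} An algorithm outputs an edge set $\hat H$, not necessarily a copy of $H$, with $\E|\hat H\triangle H^*|=o(m)$. Evaluating $L$ has unit cost.
\item \emph{Low-degree estimation.} A function has \emph{degree at most $D$} if it is a finite sum of bounded functions of at most $D$ weights each, or an $L^2$ limit of such sums. This is coordinate degree \cite{Hop18,Kun25}, and it includes polynomials of degree $D$ with square-integrable monomials. Put $\mmse=\inf\E\|f(A)-X\|^2$, over estimators $f=(f_e)$ whose entries have degree at most $D$. The zero estimator has error $m$.
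\end{itemize}
Degree $D$ is a standard proxy for running time $\exp(\tilde O(D))$.

The model includes hidden matchings, Hamiltonian cycles and nearest-neighbor graphs \cite{DWXY20}. Let $\mathcal H$ be the collection of copies of $H$, and put
\[
\ts=\frac{\log|\mathcal H|}{m}.
\]
Following Hou and Liu \cite{HL26}, call $H$ \emph{uniformly sparse} if $\ts\to\infty$ and
\[
\Pr[|H\cap H^*|=\ell]\le\exp(-\ell\ts+o(m\ts))\quad\text{uniformly in }\ell .
\]
They proved that for such $H$, and for R\'enyi-stable weights, almost exact recovery has a sharp threshold at $\KL=\ts$. Their estimator searches all of $\mathcal H$.

\subsection{Our results}

We address the last open problem of \cite{HL26}, in the following quantitative form.
\begin{quote}
\emph{How much signal is needed to find $H^*$ with a given amount of computation, and for which graphs is this more than the statistical minimum?}
\end{quote}

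\noindent\textbf{Assumptions on graphs.}
Except in Theorem~\ref{thm:criterion}, the degrees of $H$ are at most $\Delta$, where $2\le\Delta=o(\log n)$. Write $v(J)$ for the number of non-isolated vertices of $J$, and $\emb(J,H)$ for the number of injective homomorphisms from $J$ to $H$. For a vertex set $S$, let $e(S)$ be the number of edges inside $S$ and $\partial S$ the set of edges leaving it.

\begin{definition}[Local expectation threshold]
For a connected $J\subseteq H$ with at least one edge, let
\[
\pi(J)=\frac{\emb(J,H)}{n^{v(J)}},\qquad \tau(J)=\frac{\log(1/\pi(J))}{|J|},\qquad \tau_k=\min_{v(J)\le k}\tau(J).
\]
We call $H$ \emph{$k$-homogeneous} if there is a random connected $J\subseteq H$ with the following properties. It always has $v(J)\le k$ and $\tau(J)\le(1+o(1))\tau_k$. For all but $o(m)$ edges $e\in H$, a uniform edge of $J$ equals $e$ with probability $\Omega(1/m)$.
\end{definition}

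Roughly, $\tau(J)$ is the signal per edge at which hidden copies of $J$ outnumber spurious ones. An edge-transitive graph is $k$-homogeneous for every $k\ge2$: apply a random automorphism to a minimizer.

\medskip
\noindent\textbf{Assumptions on distributions.}
We call the weights \emph{concentrated} if $(\log L)/\KL\to1$ in $\cP$-probability. R\'enyi stability implies this (Appendix~\ref{app:renyi}). Thus the Gaussian pairs, the pairs $\mathrm{Bern}(1),\mathrm{Bern}(q)$, and the exponential pairs with $\lambda_1\gg\lambda_2$ treated in \cite{HL26} are all covered.

\medskip
Throughout, $\eta\in(0,1)$ is a constant. Our main theorem needs only tail conditions on $L$.

\begin{theorem}\label{thm:main}
Let $2\le k\le n$.
\begin{enumerate}
\item If $k\ge\log n$ and $\cP[\log L>(1-\eta)\tau_k]=\Delta^{-\omega(1)}$, then $\mmse=(1-o(1))m$ for every $D=o(k)$.
\item If $H$ is $k$-homogeneous and $\cP[\log L\ge(1+\eta)\tau_k]\to1$, then almost exact recovery is achievable in time $n^{O(k)}$.
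\end{enumerate}
In particular, for bounded $\Delta$ and concentrated weights, part 1 applies when $\KL\le(1-\eta)\tau_k$, and part 2 applies when $\KL\ge(1+\eta)\tau_k$.
\end{theorem}

For a $d$-regular graph, the \emph{expansion profile} is
\[
\Phi(k)=\min_{1\le|S|\le k}\frac{|\partial S|}{d|S|}.
\]
We always take $d$ fixed. A connected $d$-regular graph has $\ts=(2+o(1))(\log n)/d$. It is uniformly sparse if it is $d$-edge-connected, vertex-transitive or edge-transitive (Appendix~\ref{app:graphs}).

\begin{corollary}\label{cor:examples}
\begin{enumerate}
\item If $H$ is connected, $d$-regular and edge-transitive, and $k\to\infty$, then
\[
\tau_k=(1+o(1))\frac{\ts}{1-\Phi(k)} .
\]
\item Let $H$ be a random $d$-regular graph with $d\ge3$, and let $2\le k=o(n)$. With high probability, $H$ is uniformly sparse and $k$-homogeneous, and $\tau_k=(1+o(1))\log n=(d/2+o(1))\ts$.
\end{enumerate}
\end{corollary}

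For the graphs in part 1, the tradeoff between computation and signal is therefore the expansion profile. For random regular graphs, no estimator of degree $o(n)$ improves on the threshold attained by testing each edge separately, although $H$ is known.

We next remove homogeneity. Call $H$ \emph{hyperfinite} if for every $\xi>0$ there is a constant $k$ such that deleting at most $\xi m$ edges leaves components with at most $k$ vertices. Bounded-degree planar graphs, tori of fixed dimension and nearest-neighbor graphs of fixed range are examples.

\begin{theorem}\label{thm:hyper}
Let $H$ be hyperfinite and uniformly sparse with bounded degree. Suppose the weights are concentrated and $\KL\ge(1+\eta)\ts$. For every fixed $\varepsilon>0$, a polynomial-time algorithm achieves $\E|\hat H\triangle H^*|\le(\varepsilon+o(1))m$.
\end{theorem}

An expanding graph may have small dense parts that are easy to find while the rest is hard. We identify these parts exactly. For $\theta>0$, call a nonempty set $S$ of at most $k$ vertices \emph{$\theta$-dense} if every partition of $S$ into $r$ parts is crossed by at least $(r-1)/\theta$ edges. Let $H_\theta$ be the set of edges lying inside $\theta$-dense sets.

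\begin{theorem}\label{thm:curve}
Let $H$ have bounded degree and no isolated vertices, and let the weights be concentrated. Assume either that $k=\Omega(n)$, or that $H$ is vertex-transitive and $k\ge\log n$. Fix an irrational $\theta>0$ such that $\theta e(S)\le(1-\eta)|S|$ whenever $|S|\le k$.
\begin{enumerate}
\item If $\KL\ge(\theta-o(1))\log n$, a polynomial-time algorithm achieves
\[
\E|\hat H\setminus H^*|+\E|\sigma(H_\theta)\setminus\hat H|=o(m).
\]
\item If $\KL\le(\theta+o(1))\log n$, then $\mmse\ge m-|H_\theta|-o(m)$ for every $D=o(k)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:gap}
Let $H$ be connected and $d$-regular, and let the weights be concentrated.
\begin{enumerate}
\item Assume either that $k=\Omega(n)$, or that $H$ is vertex-transitive and $k\ge\log n$. If $\KL\le(1-\eta)\ts/(1-\Phi(k))$, then $\mmse\ge(\Phi(k)-o(1))m$ for every $D=o(k)$.
\item If $H$ is vertex-transitive, $\Phi(k)\to0$ and $\KL\ge(1+\eta)\ts$, then almost exact recovery is achievable in time $n^{O(k)}$.
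\end{enumerate}
\end{corollary}

So every uniformly sparse regular expander has a gap at all degrees $o(n)$. For connected vertex-transitive graphs, and in particular Cayley graphs, we get a dichotomy: there is no gap at scale $k$ exactly when $\Phi(k)\to0$.

The lower bounds rest on the following criterion, which puts no restriction on $H$.

\begin{theorem}\label{thm:criterion}
For every $\varepsilon>0$ there is a constant $C$ with the following property. Let $H$ be any graph on $n\ge C$ vertices, let $R=\E_\cQ L^2<\infty$, and let $1\le D\le n/C$. Suppose that every vertex $s$ satisfies
\begin{equation}\label{eq:criterion}
\sum_{\substack{J\subseteq H\text{ connected, touching }s\\1\le|J|\le D+1}}\Pr[J\subseteq H^*]\,(CR)^{|J|}\le n^{-\varepsilon}.
\end{equation}
Then every estimator of degree at most $D$ satisfies $\E\langle X,f\rangle\le Cn^{-\varepsilon/2}\sqrt{m\,\E\|f\|^2}$.
\end{theorem}

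\subsection{Technical overview and paper organization}

Section~\ref{sec:alg} gives one algorithm for all our upper bounds. It lists small subgraphs that noise is unlikely to produce, and covers them greedily.

Section~\ref{sec:inverse} proves Theorem~\ref{thm:criterion}. A lower bound for detection would not help here. For example, when $\cP=\mathrm{Bern}(1)$ and $\cQ=\mathrm{Bern}(n^{-\theta})$, the edge count detects a spanning $H$ for every $\theta>0$.

We start from the method of Schramm and Wein \cite{SW22}, which averages over the signal and inverts the resulting operator $\sM$. The coefficients of $\sM^{-1}$ grow factorially, which limits the degree one can reach. We observe that exact inversion is unnecessary. For any $\sW$ commuting with the planting operators,
\[
\sM_a=(\sW\sM_a)\sM+(1-\sW\sM)\sM_a ,
\]
where $\sM_a$ is the part of $\sM$ in which the pair $a$ is hidden. It suffices that $\sW\sM_a$ and $1-\sW\sM$ have small norm. To construct $\sW$, we write $\sM$ as a polymer partition function with a random fugacity, and cancel only the clusters of at most $\lceil1/\varepsilon\rceil$ polymers. Larger clusters are already negligible. No factor depending on $D$ arises.

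Section~\ref{sec:weights} passes from $R$ to $\KL$. We reveal the few hidden edges with unusually large likelihood ratio, and show that this does not give away much else. The same argument, run after contracting the dense sets, proves the lower bound in Theorem~\ref{thm:curve}.

\subsection{Related works}

Statistical limits for general planted graphs were obtained in \cite{MNSSZ23,LPRZ25,HL26}. The quantity $\ee^{-\tau_k}$ is a size-restricted variant of the modified expectation threshold of \cite{MNSZ22}. Decompositions by density describe statistical recovery in \cite{LPRZ25,Du25}; Theorem~\ref{thm:curve} is a computational counterpart. Counting small witnesses is the idea behind the log-density method \cite{BCCFV10}.

The closest computational result for general graphs is due to Huleihel \cite{Hul26}. He gives a semidefinite algorithm and logarithmic-degree lower bounds for recovery when the edge probabilities are constants. In that regime a bounded-degree graph is statistically unrecoverable, so his results and ours concern different graphs. Yu, Zadik and Zhang \cite{YZZ24} and Choi, Patil and Rinaldo \cite{CPR26} study computational limits of detection. Mao, Wein and Zhang \cite{MWZ23} prove a detection-recovery gap for dense cycles with independent latent positions.

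Sohn and Wein \cite{SW25} obtain sharp estimation thresholds at polynomial degree in models with independent latent variables. Permutation priors are handled by weakly dependent cumulants in \cite{EGV25} and by almost orthonormal bases in \cite{CGGV25}. To our knowledge, the earlier estimation bounds for permutation priors lose powers of $D$ in the signal strength and do not reach linear degree. Our cluster sums use standard ideas from the cluster expansion \cite{KP86,SS05}. Our revealing argument borrows from the analysis of bootstrap percolation \cite{AL88}.

\subsection{Discussions and open problems}

Our lower bounds are unconditional statements about low-degree estimators. They are evidence of hardness for general algorithms, not a proof of it. The low-degree heuristic has counterexamples \cite{Mao26}, including some built from special expanders \cite{BLRS26}. A reduction or a sum-of-squares bound for random regular $H$ would be valuable.

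We do not determine the threshold of every inhomogeneous graph. Such a graph may contain a large easy part whose recovery then assists the rest, and our bounds need not match in that case. It also remains open to locate $\tau_k$ to within an additive constant.

\section{Recovery upper bounds by dense subgraph search}\label{sec:alg}

For any edge set $T$, let $\pi(T)$ be the probability that a uniform map $[n]\to[n]$ is injective on each component of $T$ and sends $T$ into $H$. This extends the earlier definition. It is multiplicative over components, and it cannot increase when edges are added.

The falling factorial satisfies $(n)_v\ge(n/\ee)^v$, and $\Pr[T\subseteq H^*]=\emb(T,H)/(n)_{v(T)}$. Hence
\begin{equation}\label{eq:pi1}
\Pr[T\subseteq H^*]\le\ee^{v(T)}\pi(T).
\end{equation}
If $J$ is connected, has $v$ vertices and embeds in $H$, then
\begin{equation}\label{eq:pi2}
n^{-v}\le\pi(J)\le\min\{(\Delta/n)^{v-1},\ \Pr[J\subseteq H^*]\}.
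\end{equation}
A vertex lies in at most $2^{\Delta v}$ connected $v$-vertex subgraphs of $H$. To see this, explore the subgraph and record which edges it uses at each vertex.

\medskip
\noindent\textbf{The algorithm.}
The parameters are $k$ and two numbers $\tau'>\tau>0$. Put
\[
\varphi(T)=\log\pi(T)+\tau|T|,\qquad b=(\Delta/\log n)^{1/4}=o(1).
\]
Call a pair $e$ \emph{high} if $\log L(A_e)\ge\tau'$. A \emph{candidate} is a nonempty connected set $J$ of high pairs, with $v(J)\le k$, such that $\varphi(J)\ge\varphi(T)$ for all $T\subseteq J$. Start with $\hat H=\emptyset$. While some candidate $J$ has more than $b|J|$ edges outside $\hat H$, add $J$ to $\hat H$.

Candidates have $\varphi(J)\ge\varphi(\emptyset)=0$, so they are copies of subgraphs of $H$. They can therefore be listed, and the algorithm run, in time $n^{O(k)}$.

\begin{lemma}\label{lem:alg}
Suppose $\tau'\ge(1+c)\tau$ for a constant $c>0$.
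\begin{enumerate}
\item $\E|\hat H\setminus H^*|=o(m)$.
\item Let $U$ be a set of high pairs whose components have at most $k$ vertices. If $T$ maximizes $\varphi$ over subsets of $U$, then $|T\setminus\hat H|\le b|T|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a candidate \emph{bad} if more than $b^2|J|$ of its edges lie outside $H^*$. A pair outside $H^*$ is high with probability at most $\ee^{-\tau'}$. Fix a connected $J$ on $v\le k$ vertices with $\varphi(J)\ge\varphi(T)$ for all $T\subseteq J$. By \eqref{eq:pi1}, it is a bad candidate with probability at most
\[
\sum_{T\subseteq J:\,|J\setminus T|>b^2|J|}\ee^v\pi(T)\ee^{-\tau'|J\setminus T|}\le\ee^v2^{|J|}\pi(J)\ee^{-cb^2\tau|J|}.
\]
Moreover $\ee^{-\tau|J|}\le\pi(J)\le(\Delta/n)^{v/2}$. By \eqref{eq:pi2}, the sum of $\pi(J)$ over these $J$ is at most the number of connected $v$-vertex subgraphs of $H$, which is at most $2m2^{\Delta v}$. Since $b^2\log n=\omega(\Delta)$, the expected total size of the bad candidates is at most
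\[
2m\sum_{v\ge2}\ee^{O(\Delta v)}(\Delta/n)^{cb^2v/2}=o(m).
\]
When a candidate that is not bad is added, at most a $b$-fraction of its new edges lie outside $H^*$. So $\E|\hat H\setminus H^*|\le b\,(m+\E|\hat H\setminus H^*|)+o(m)$, which gives part 1.

For part 2, $\varphi$ is additive over components, so each component of $T$ is a candidate. The stopping rule gives the claim.
\end{proof}

\noindent\textbf{Proof of the upper bound in Theorem~\ref{thm:main}.}
Take $\tau=(1+\eta/2)\tau_k$ and $\tau'=(1+\eta)\tau_k$. Let $J$ be the random subgraph given by homogeneity, drawn independently of everything else. Let $U$ be the set of high edges of $\sigma(J)$, and write $|U|=(1-x)|J|$. Then $\E x=o(1)$, and monotonicity of $\pi$ gives
\[
\varphi(U)\ge\log\pi(J)+\tau|U|\ge(\eta/2-2x-o(1))\tau_k|J|.
\]
By the definition of $\tau_k$, every $T\subseteq U$ has $\varphi(T)\le(\eta/2)\tau_k|T|$. So a maximizer $T$ has $|T|\ge(1-4x/\eta-o(1))|J|$.

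By Lemma~\ref{lem:alg}(2), a uniform edge of $\sigma(J)$ is missed with probability $o(1)$. Homogeneity then gives $\E|H^*\setminus\hat H|=o(m)$. Lemma~\ref{lem:alg}(1) finishes the proof. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:hyper}.}
By concentration, after halving $\eta$ we may assume $\cP[\log L\ge(1+\eta)\ts]\to1$. Put $\xi=\varepsilon\eta/6$, and take $k$ from hyperfiniteness. Let $\tau=(1+\eta/2)\ts$ and $\tau'=(1+\eta)\ts$.

Delete the at most $\xi m$ separating edges from $H^*$, and let $U$ be the set of remaining high edges. With high probability $|U|\ge(1-2\xi)m$. By \eqref{eq:pi1}, $\pi(U)\ge\pi(H)\ge\ee^{-2m}/|\mathcal H|$. Therefore
\[
\varphi(U)\ge(\eta/2-3\xi-o(1))m\ts .
\]

Now fix $T\subseteq H$ whose components have at most $k$ vertices. Suppose it has $r_i$ components of the $i$th isomorphism type; there are $O(1)$ types. Permuting isomorphic components gives $\emb(T,H)\ge\prod_ir_i!$. Each component has at most $2m\Delta^k$ embeddings in $H$. Hence
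\[
\frac{\pi(T)}{\Pr[T\subseteq H^*]}\le\prod_i\frac{(2m\Delta^k)^{r_i}}{r_i!}=\ee^{O(m)}.
\]
The event $T\subseteq H^*$ implies $|H\cap H^*|\ge|T|$. Uniform sparsity thus yields $\varphi(T)\le(\eta/2)\ts|T|+o(m\ts)$. Since $\varphi$ is an isomorphism invariant, a maximizer inside $U$ has at least $(1-6\xi/\eta-o(1))m$ edges. Apply Lemma~\ref{lem:alg}. \qed

\section{Low-degree lower bound by approximate inversion}\label{sec:inverse}

We prove Theorem~\ref{thm:criterion} in a form that allows side information.

\subsection{The block model}

Partition $[n]$ into \emph{pinned} vertices and ordered tuples called \emph{blocks}. Group the blocks into classes, with blocks in one class having equal length. Class $i$ has $\nu_i\ge\alpha n$ blocks, where $\alpha>0$ is a constant, so there are $r\le1/\alpha$ classes. Let $g$ fix the pinned vertices and permute the blocks of each class uniformly and independently, preserving the order inside each block.

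A pair is \emph{open} if it touches a block and is not contained in one block. In this section $H$ consists of open pairs, $H^*=g(H)$, and only open pairs carry weights. A \emph{piece} is a nonempty set of open pairs that is connected when two pairs are declared adjacent if they touch a common block.

\begin{proposition}\label{prop:block}
Theorem~\ref{thm:criterion} holds in the block model, with $C=C(\varepsilon,\alpha)$, when $s$ ranges over blocks and $J$ over pieces.
\end{proposition}

With singleton blocks, one class and no pinned vertices, this is Theorem~\ref{thm:criterion}. Put $\zeta=n^{-\varepsilon}$ and $K=\lceil1/\varepsilon\rceil$. We take $C$ large enough that $\zeta\le1/2$. Constants in this section depend only on $\varepsilon$ and $\alpha$. By approximation, we may assume that each $f_a$ is a finite sum of bounded functions of at most $D$ weights.

\subsection{From an approximate inverse to a lower bound}

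Let $T_e$ be the operator that integrates the coordinate $e$ against $\cP$. Put $\nabla_e=T_e-1$ and $\nabla^\beta=\prod_{e\in\beta}\nabla_e$. These operators commute and do not increase degree, and
\[
\nabla_e^2=-\nabla_e,\qquad T_e\nabla_e=0.
\]
If $|\beta|>D$, then $\nabla^\beta$ annihilates functions of degree at most $D$. We write $\equiv$ for equality modulo such terms. For $\mathsf U=\sum_\beta u_\beta\nabla^\beta$, define
\[
\|\mathsf U\|^2=\sum_{|\beta|\le D}u_\beta^2R^{|\beta|}.
\]
Let $\E_0$ denote expectation when all weights have law $\cQ$. Then $\E_0[\nabla^\beta h]=\E_0[h\prod_{e\in\beta}(L(A_e)-1)]$. These products are orthogonal, with squared norms $(R-1)^{|\beta|}$. So for $h$ of degree at most $D$,
\begin{equation}\label{eq:bessel}
|\E_0[\mathsf Uh]|\le\|\mathsf U\|\sqrt{\E_0h^2}.
\end{equation}
For an open pair $a$, define the planting operators
\[
\sM=\E\prod_{e\in H^*}T_e,\qquad \sM_a=\E\Big[X_a\prod_{e\in H^*}T_e\Big].
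\]

\begin{lemma}\label{lem:inverse}
There is a linear combination $\sW$ of the $\nabla^\beta$ such that
\[
\|1-\sW\sM\|^2=O(\zeta),\qquad\sum_a\|\sW\sM_a\|^2=O(\zeta m).
\]
\end{lemma}

\noindent\textbf{Proof of Proposition~\ref{prop:block}.}
We have $\E[X_af_a]=\E_0[\sM_af_a]$. Cauchy--Schwarz gives
\[
\E_0(\sM f_a)^2\le\E f_a^2,\qquad\E_0(\sM_af_a)^2\le\E X_a\cdot\E f_a^2.
\]
By commutativity, $\sM_a=(\sW\sM_a)\sM+(1-\sW\sM)\sM_a$. Applying \eqref{eq:bessel} to both terms,
\[
\E[X_af_a]\le\Big(\|\sW\sM_a\|+\|1-\sW\sM\|\sqrt{\E X_a}\Big)\sqrt{\E f_a^2}.
\]
Sum over $a$, and use Cauchy--Schwarz, $\sum_a\E X_a=m$ and Lemma~\ref{lem:inverse}. \qed

\subsection{Construction of the approximate inverse}

A \emph{placement} is a pair $\gamma=(J,\psi)$. Here $J\subseteq H$ is a piece with at most $D+1$ edges, and $\psi$ is a class-preserving injection from the blocks touched by $J$ into the set of blocks. Its image is $E(\gamma)=\psi(J)$. Let $\ell(\gamma)=|J|$. Let $v_i(\gamma)$ count the blocks of class $i$ touched by $J$, and let $v=\sum_iv_i$. Put
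\[
p(\gamma)=\prod_i\nu_i^{-v_i(\gamma)},\qquad\mu(\gamma)=\Pr[J\subseteq H^*]=\Pr[E(\gamma)\subseteq H^*].
\]

The \emph{source sites} of $\gamma$ are the blocks touched by $J$, and its \emph{target sites} are their images. We regard these as two disjoint kinds of sites, so $\gamma$ has $2v(\gamma)$ sites. Two placements \emph{conflict} if they share a site. The letter $I$ always denotes a set of placements with no two in conflict.

For a multiset $\Gamma$ of placements, $|\Gamma|$ counts members with multiplicity, and $E(\Gamma)$ is the union of their images. We extend $v_i,v,\ell$ additively and $p,\mu$ multiplicatively. Note that $|\Gamma|\le v(\Gamma)\le2\ell(\Gamma)$. A \emph{cluster} is a nonempty multiset that is connected under conflict, and every multiset splits uniquely into maximal clusters. A cluster is \emph{small} if it has at most $K$ members, and \emph{large} otherwise.

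Suppose $|\beta|\le D+1$ and $\beta\subseteq g(H)$. Then $g$ extends exactly one $I$ with $E(I)=\beta$, obtained by splitting $g^{-1}(\beta)$ into its maximal pieces. Hence
\begin{equation}\label{eq:moments}
\Pr[\beta\subseteq H^*]=\sum_{I:\,E(I)=\beta}\ \prod_i\frac1{(\nu_i)_{v_i(I)}}.
\end{equation}
Let the $t_i$ be independent with densities $t^{\nu_i}\ee^{-t}/\nu_i!$ on $(0,\infty)$. Put $z_i=\nu_i/t_i$ and $z^I=\prod_iz_i^{v_i(I)}$. Since $\E t_i^{-h}=1/(\nu_i)_h$ for $h\le\nu_i$, the product in \eqref{eq:moments} equals $p(I)\E z^I$. Expanding $T_e=1+\nabla_e$ gives
\begin{equation}\label{eq:polymer}
\sM\equiv\sum_Ip(I)\,\E z^I\,\nabla^{E(I)},\qquad
\sM_a\equiv\sum_{I:\,a\in E(I)}p(I)\,\E z^I\,T_a\nabla^{E(I)\setminus\{a\}}.
\end{equation}

Take commuting variables $y_\gamma$, and let $u(\Gamma)$ be the coefficient of $y^\Gamma$ in the formal series $(\sum_Iy^I)^{-1}$. Then $u(\emptyset)=1$ and
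\begin{equation}\label{eq:cancel}
\sum_{I\subseteq\Gamma}u(\Gamma-I)=0\qquad(\Gamma\ne\emptyset).
\end{equation}
Induction gives $|u(\Gamma)|\le2^{|\Gamma|^2}$. Also, $u$ is multiplicative over the clusters of $\Gamma$. Indeed, once the variables outside $\Gamma$ are set to zero, $\sum_Iy^I$ factors over these clusters.

Let $w(\Gamma)=u(\Gamma)$ if all clusters of $\Gamma$ are small, and $w(\Gamma)=0$ otherwise. Then $w$ has finite support, is multiplicative over clusters, and satisfies $|w(\Gamma)|\le2^{K|\Gamma|}$. Define
\[
\sW=\sum_\Gamma w(\Gamma)p(\Gamma)\prod_{\gamma\in\Gamma}\nabla^{E(\gamma)}.
\]
The last product equals $\pm\nabla^{E(\Gamma)}$, with sign $(-1)^{\ell(\Gamma)-|E(\Gamma)|}$. Multiplying by \eqref{eq:polymer}, and using $T_a\nabla_a=0$, we get
\begin{align}
\sW\sM&\equiv\sum_\Gamma\pm c(\Gamma)p(\Gamma)\nabla^{E(\Gamma)},
&c(\Gamma)&=\E\sum_{I\subseteq\Gamma}z^Iw(\Gamma-I),\label{eq:WM}\\
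\sW\sM_a&\equiv\sum_\Gamma\pm c_a(\Gamma)p(\Gamma)\big(\nabla^{E(\Gamma)}+\nabla^{E(\Gamma)\setminus\{a\}}\big),
&c_a(\Gamma)&=\E\sum_{\substack{I\subseteq\Gamma\\a\in E(I)}}z^Iw(\Gamma-I).\label{eq:WMa}
\end{align}
The sum in \eqref{eq:WMa} is over those $\Gamma$ in which exactly one member covers $a$.

Call $\Gamma$ \emph{relevant} if $|E(\Gamma)|\le D+1$ and each target site belongs to at most $K+1$ members. Only relevant multisets contribute to the norms. Indeed, if $w(\Gamma-I)\ne0$, a site belongs to at most $K$ members of $\Gamma-I$ and one member of $I$. For $C$ large, every relevant $\Gamma$ has
\begin{equation}\label{eq:size}
v(\Gamma)\le2(K+1)(D+1)\le\alpha n/4.
\end{equation}

\subsection{Bounding the norms}

The first lemma shows that small clusters nearly cancel.

\begin{lemma}\label{lem:coef}
There is a constant $C_1\ge1$ such that every nonempty relevant $\Gamma$ with $j$ small clusters satisfies
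\[
c(\Gamma)^2\le C_1^{\ell(\Gamma)}\,j!/n^j.
\]
The same bound holds for $c_a(\Gamma)$, with $j$ counting the small clusters that do not cover $a$.
\end{lemma}
\begin{proof}
Put $Z=\max(1,z_1,\dots,z_r)$ and $Y=\max_i|t_i/\nu_i-1|$. Since $|z_i-1|\le ZY$, telescoping gives $|z^I-1|\le v(I)YZ^{v(I)}$.

For fixed $z$, the sums defining $c$ and $c_a$ factor over the clusters of $\Gamma$. The factor of a cluster $\Gamma'$ is at most $(2^{K+1}Z)^{v(\Gamma')}$ in absolute value. Suppose $\Gamma'$ is one of the $j$ small clusters. Then $w=u$ on its submultisets, so by \eqref{eq:cancel} we may replace $z^I$ by $z^I-1$. Its factor is therefore at most $(2^{K+2}Z)^{v(\Gamma')}Y$. Writing $v=v(\Gamma)$, Cauchy--Schwarz bounds the squared coefficient by
\[
4^{(K+2)v}\;\E Z^{2v}\;\E Y^{2j}.
\]

By \eqref{eq:size}, $\E z_i^{2v}=\nu_i^{2v}/(\nu_i)_{2v}\le\ee^{2v}$. So $\E Z^{2v}\le1+r\ee^{2v}$.

Next write $t=t_i$ and $\nu=\nu_i$. For $|\lambda|\le1/2$,
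\[
\E\ee^{\lambda(t-\nu)}=\ee^{-\lambda\nu}(1-\lambda)^{-\nu-1}\le2\ee^{\nu\lambda^2}.
\]
If $j\ge1$, take $\lambda=\sqrt{j/\nu}$, which is at most $1/2$ by \eqref{eq:size}. Using $x^{2j}\le(2j)!\cosh x$ and $(2j)!\le j!(2j)^j$, we obtain $\E(t-\nu)^{2j}\le2\,j!(2\ee\nu)^j$. Hence $\E Y^{2j}\le2r\,j!(2\ee/(\alpha n))^j$. The lemma follows because $j\le v\le2\ell(\Gamma)$.
\end{proof}

The second lemma controls the multisets that produce the same monomial.

\begin{lemma}\label{lem:cover}
For every set $\beta$ of open pairs,
\[
\sum_{\Gamma\text{ relevant}:\,E(\Gamma)=\beta}\frac{p(\Gamma)}{\mu(\Gamma)}\le2^{(K+1)^2|\beta|}.
\]
\end{lemma}
\begin{proof}
For a piece $F$, \eqref{eq:moments} gives $\sum_{\gamma:E(\gamma)=F}p(\gamma)/\mu(\gamma)\le1$. So it suffices to count the possible multisets of images.

At each block, give distinct numbers in $[K+1]$ to the images touching it. For each edge of $\beta$ and each image containing it, record the numbers of that image at the two ends, using $1$ at a pinned end. The record of one edge is a subset of $[K+1]^2$.

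The records determine the images. Join two recorded copies of edges when they carry the same number at a common block. Since images are pieces, they are exactly the resulting connected components.
\end{proof}

Put $C_2=2^{(K+1)^2+1}C_1$ and $q(\gamma)=p(\gamma)\mu(\gamma)(C_2R)^{\ell(\gamma)}$, extended multiplicatively. Take $C\ge16C_2$.

\begin{lemma}\label{lem:clusters}
The sum of $q$ over all clusters is at most $\zeta\min(n,2m)$. Its sum over large clusters is at most $\zeta$.
\end{lemma}
\begin{proof}
We first claim that every site $x$ satisfies
\begin{equation}\label{eq:site}
\sum_{\gamma\ni x}q(\gamma)4^{v(\gamma)}\le\zeta.
\end{equation}
Each $J$ has at most $1/p(\gamma)$ placements, and $4^v\le16^\ell$. So for a source site, the claim follows from \eqref{eq:criterion}.

A target site in class $i$ belongs to at most $v_i(J)/(\nu_ip(\gamma))$ placements of $J$. The sum in \eqref{eq:site} is then at most the average of the left side of \eqref{eq:criterion} over the blocks $s$ of class $i$. This proves the claim.

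Let $s_h$ be the maximum, over sites $x$, of $\sum q(\Gamma)\zeta^{-|\Gamma|}$ taken over clusters that contain $x$ and have at most $h$ members. Remove from such a cluster one member $\gamma$ containing $x$. Each remaining cluster contains a site of $\gamma$, and different clusters contain different sites. Therefore
\[
s_h\le\max_x\sum_{\gamma\ni x}\frac{q(\gamma)}{\zeta}(1+s_{h-1})^{2v(\gamma)}.
\]
Since $s_0=0$, induction and \eqref{eq:site} give $s_h\le1$ for all $h$.

Every cluster contains one of the at most $\min(n,2m)$ source sites touched by $H$. This gives the first bound. It also bounds the sum over large clusters by $n\zeta^{K+1}\le\zeta$.
\end{proof}

\noindent\textbf{Proof of Lemma~\ref{lem:inverse}.}
Fix $\beta\ne\emptyset$, and sum over relevant $\Gamma$ with $E(\Gamma)=\beta$. We use Cauchy--Schwarz, Lemmas~\ref{lem:cover} and~\ref{lem:coef}, and the facts $R\ge1$ and $|\beta|\le\ell(\Gamma)$:
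\begin{align}
R^{|\beta|}\Big(\sum_\Gamma|c(\Gamma)|p(\Gamma)\Big)^2
&\le R^{|\beta|}\,2^{(K+1)^2|\beta|}\sum_\Gamma c(\Gamma)^2p(\Gamma)\mu(\Gamma)\notag\\
&\le\sum_\Gamma2^{-\ell(\Gamma)}q(\Gamma)\frac{j!}{n^j}.\label{eq:cs}
\end{align}
The same bound holds for $c_a$, with its own meaning of $j$.

Now sum over $\beta$. A multiset is determined by its set of clusters. By Lemma~\ref{lem:clusters}, the multisets with $j$ small and $i$ large clusters contribute at most
\[
\frac{j!}{n^j}\cdot\frac{(n\zeta)^j}{j!}\cdot\zeta^i=\zeta^{i+j}.
\]
The empty multiset contributes the identity to \eqref{eq:WM}. Thus
\[
\|1-\sW\sM\|^2\le(1-\zeta)^{-2}-1=O(\zeta).
\]

In \eqref{eq:WMa}, each $\beta\ni a$ gives two monomials, which costs a factor of $2$. Separate the cluster $\Gamma_0$ covering $a$. Given $\Gamma_0$, there are at most $\ell(\Gamma_0)$ choices of $a$, and the factor $2^{-\ell(\Gamma)}$ in \eqref{eq:cs} absorbs this. The other clusters sum as before. Hence
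\[
\sum_a\|\sW\sM_a\|^2\le2\cdot2m\zeta\cdot(1-\zeta)^{-2}=O(\zeta m).\tag*{\qed}
\]

\section{Lower bounds under general weights}\label{sec:weights}

The second moment $R$ may be much larger than $\ee^{\KL}$. For Gaussians it is $\ee^{2\KL}$. We remove this loss by revealing a few vertices.

\subsection{Revealing the heavy edges}

Return to the original model. Partition $[n]$ into ordered blocks, and group the blocks into $O(1)$ classes. We require the order-preserving map between two blocks of one class to be an isomorphism of the induced subgraphs of $H$.

Let $H'$ be the set of edges joining different blocks, viewed as a multigraph on the blocks. Suppose its degrees are at most $\Delta$, where $2\le\Delta=o(\log n)$. For a connected $J\subseteq H'$, let $\emb(J)$ count the class-preserving injections of its blocks that carry $J$ into $H'$.

\begin{proposition}\label{prop:transfer}
Let $\Omega(\log n)\le k\le n$ and $\tau>0$, and assume the following.
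\begin{enumerate}
\item[(a)] Each class has either $\Omega(n)$ or $o(\min(k,m/\Delta))$ blocks.
\item[(b)] Every connected $J\subseteq H'$ on $v\le k$ blocks has $\emb(J)\le n^v\ee^{-\tau|J|}$.
\item[(c)] $\delta:=\cP[\log L>(1-\eta)\tau]=\Delta^{-\omega(1)}$.
\end{enumerate}
Then $\mmse\ge|H'|-o(m)$ for every $D=o(k)$.
\end{proposition}

We use a deterministic lemma, proved in Appendix~\ref{app:closure}.

\begin{lemma}\label{lem:closure}
Consider a multigraph in which every set $S$ of at most $k$ vertices spans at most $\rho|S|$ edges, where $\rho>0$. Let $B_0$ be a vertex set. Suppose that no connected set of more than $k$ vertices has at least an $\eta/4$ fraction of its vertices in $B_0$.

Then there is $B\supseteq B_0$ with $|B|\le3|B_0|/\eta$ and the following property. For every connected $S$ disjoint from $B$ with $|S|\le k/4$,
\begin{equation}\label{eq:closed}
e(B\cup S)-e(B)\le(1+\eta/2)\rho|S|.
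\end{equation}
\end{lemma}

\noindent\textbf{Proof of Proposition~\ref{prop:transfer}.}
Only estimators with $\E\|f\|^2\le4m$ can beat the zero estimator. Also $\|f-X\|^2\ge|H'|-2\sum_{e\in\sigma(H')}f_e$. So it suffices to prove, uniformly in $f$, that
\begin{equation}\label{eq:goal}
\E\sum_{e\in\sigma(H')}f_e\le o(\sqrt m)\sqrt{\E\|f\|^2}.
\end{equation}
We may assume $D\ge1$.

\emph{Choosing what to reveal.}
Let $\cP'$ be $\cP$ conditioned on $\log L\le(1-\eta)\tau$, and write $\cP=(1-\delta)\cP'+\delta\cP''$. Then
\[
R:=\E_\cQ(\mathrm d\cP'/\mathrm d\cQ)^2\le2\ee^{(1-\eta)\tau}.
\]
Mark each edge of $H'$ \emph{heavy} with probability $\delta$, independently of everything else. We generate the weights of heavy edges from $\cP''$, and those of the other edges of $H'$ from $\cP'$.

Let $B_0$ consist of the blocks touched by heavy edges and the blocks in classes of size $o(n)$. By (a), (c) and Markov's inequality, $|B_0|=o(\min(n,m/\Delta))$ with high probability.

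We check the hypotheses of Lemma~\ref{lem:closure}. Since $\emb(J)\ge1$, condition (b) gives the density hypothesis with $\rho=(\log n)/\tau$. There are at most $n\Delta^{2j}$ connected sets of $j$ blocks, because each is traced by a walk with $2j$ steps. Suppose such a set, with $j>k$, has an $\eta/4$ fraction in $B_0$. By (a), at least $\eta j/10$ of the at most $\Delta j$ edges touching it are heavy. The probability that this happens for some set is at most
\[
n\sum_{j>k}\Big(\Delta^2(10\ee\Delta\delta/\eta)^{\eta/10}\Big)^j=o(1),
\]
by (c) and $k=\Omega(\log n)$.

So outside an event of probability $o(1)$, the lemma gives a set $B$ of blocks, determined by the marks, with $|B|=o(\min(n,m/\Delta))$. By Cauchy--Schwarz, the exceptional event contributes acceptably to \eqref{eq:goal}. So do the at most $\Delta|B|=o(m)$ edges of $H'$ inside $B$.

\emph{Reduction to the block model.}
Condition on good marks, and pin the vertices of the blocks in $B$. Every remaining class has at least $\alpha n$ blocks, for a constant $\alpha>0$. Write $\sigma=\sigma_0g$, where $\sigma_0$ is a uniform permutation and $g$ is the independent random permutation of the block model. Condition on $\sigma_0$, and rename the observed vertices so that $\sigma_0$ is the identity.

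The weights of pairs that are not open are independent of $g$ and of the open weights. This is because $g$ fixes the pinned vertices and preserves the graph inside each block. Condition on these weights as well, which does not increase the degree of $f$. What remains is the block model for the open edges of $H$, with weight laws $\cP'$ and $\cQ$.

\emph{Checking the criterion.}
Let $J$ be a piece with at most $D+1$ edges that touches $v$ unpinned blocks. These blocks form a connected set, $v\le D+2\le k/4$, and $|J|\le\Delta v$.

If $J$ touches no pinned vertex, then $v\ge2$ and $\emb(J)\le n\Delta^{v-1}$. By (b),
\[
\Pr[J\subseteq g(H)]\,\ee^{(1-\eta)\tau|J|}\le(\ee/\alpha)^v\big(\emb(J)/n^v\big)^\eta\le(\ee/\alpha)^v(\Delta/n)^{\eta v/2}.
\]
If $J$ touches a pinned vertex, at most $\Delta^v$ injections carry it into $H$. By \eqref{eq:closed}, $\tau|J|\le(1+\eta/2)v\log n$. So
\[
\Pr[J\subseteq g(H)]\,\ee^{(1-\eta)\tau|J|}\le\Big(\frac{\ee\Delta}{\alpha n}\Big)^vn^{(1-\eta/2)v}=(\ee\Delta/\alpha)^vn^{-\eta v/2}.
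\]
A given block is touched by at most $2^{\Delta v}$ such pieces. For every constant $C$, the left side of \eqref{eq:criterion} is therefore at most
\[
\sum_{v\ge1}\ee^{O(\Delta v)}n^{-\eta v/2}\le n^{-\eta/3}
\]
for large $n$. Apply Proposition~\ref{prop:block} with $\varepsilon=\eta/3$. Averaging over the conditioning, with Jensen's inequality, gives \eqref{eq:goal}. \qed

\medskip
\noindent\textbf{Proof of the lower bound in Theorem~\ref{thm:main}.}
Apply Proposition~\ref{prop:transfer} with singleton blocks, one class and $\tau=\tau_k$. Condition (b) is the definition of $\tau_k$. \qed

\subsection{The recovery curve and the gap for expanders}

\noindent\textbf{Proof of Theorem~\ref{thm:curve}.}
Let $\theta'$ be irrational and close enough to $\theta$ that $\theta'e(S)\le(1-\eta/2)|S|$ for $|S|\le k$. A $\theta'$-dense set has $\theta'e(S)\ge|S|-1$, and hence $|S|\le2/\eta$. So density depends on comparing $\theta'$ with finitely many rationals. Taking $\theta'$ closer to $\theta$ if necessary, the $\theta'$-dense and $\theta$-dense sets coincide.

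Choose a partition of $[n]$ into sets of size at most $k$ that maximizes
\[
\sum_S\big(\theta'e(S)-|S|+1\big).
\]
Splitting a part cannot increase this sum, so each part is dense. Merging parts cannot increase it either. Since $\theta'$ is irrational, it follows that
\begin{equation}\label{eq:cores}
\text{any $r\ge2$ parts of total size at most $k$ are joined by fewer than $(r-1)/\theta'$ edges.}
\end{equation}
A dense set meets parts of total size at most $4/\eta^2\le k$, so by \eqref{eq:cores} it lies inside one part. The parts are thus the maximal dense sets, which we call \emph{cores}. The edges inside cores are exactly $H_\theta$.

\emph{Part 2.}
Take $\theta'>\theta$. Use the cores as blocks, classified by their induced graphs and ordered compatibly. Then $H'=H\setminus H_\theta$, and its degrees are at most $\Delta'=2\Delta/\eta$.

If $H$ is vertex-transitive, its automorphisms permute the cores transitively. So there is one class, with $\Omega(n)$ blocks. If $k=\Omega(n)$, it suffices to work along subsequences on which each class has $\Omega(n)$ or $o(n)$ blocks. As $m\ge n/2$, condition (a) holds in both cases.

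Put $k'=\lfloor\eta k/2\rfloor$ and $\tau=\theta'\log(n/\Delta')$. By \eqref{eq:cores}, a connected $J\subseteq H'$ on $v\le k'$ blocks satisfies
\[
\emb(J)/n^v\le(\Delta'/n)^{v-1}\le\ee^{-\tau|J|}.
\]
This is (b). Concentration gives (c) with any constant $\eta'>0$ such that $(1-\eta')\theta'>\theta$. Apply Proposition~\ref{prop:transfer} with $k'$, $\Delta'$ and $\eta'$.

\emph{Part 1.}
Take $\theta'<\theta$. Run the algorithm with size bound $\lceil2/\eta\rceil$, with $\tau=\theta'\log n$, and with $\tau'=\frac12(\theta+\theta')\log n$. All but $o(n)$ cores induce a graph $J$ shared by at least $n/\log n$ cores. Such a $J$, on $v\ge2$ vertices, is connected and has $\pi(J)\ge n^{1-v}/\log n$.

Suppose $T\subsetneq J$ has $r$ components on these $v$ vertices, counting isolated ones. Then $\pi(T)\le(\Delta/n)^{v-r}$, so
\[
\varphi(J)-\varphi(T)\ge\big(\theta'|J\setminus T|-(r-1)-o(1)\big)\log n>0.
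\]
Here we used density, the irrationality of $\theta'$, and the fact that there are finitely many cases.

So $\sigma(J)$ is a candidate whenever all its edges are high, which has probability $1-o(1)$. Since $b|J|<1$, it is then contained in $\hat H$. Lemma~\ref{lem:alg}(1) bounds the false edges. \qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:gap}.}
We have
\begin{equation}\label{eq:rho}
\rho_k:=\max_{1\le|S|\le k}\frac{e(S)}{|S|}=\frac d2\,(1-\Phi(k)).
\end{equation}

For part 1, pass to a subsequence on which $\rho_k\to\rho$; note that $\rho\ge1/2$. Choose an irrational $\theta\in((1-\eta)/\rho,\,1/\rho)$. Then Theorem~\ref{thm:curve}(2) applies, with a smaller constant in place of $\eta$. Each core $S$ has at least $\Phi(k)d|S|$ boundary edges. Hence $m-|H_\theta|\ge\Phi(k)m$.

For part 2, choose a connected $S$ attaining \eqref{eq:rho}, and let $J=H[S]$. By \eqref{eq:pi2}, $\tau(J)\le(\log n)/\rho_k=(1+o(1))\ts$. By Appendix~\ref{app:graphs}, $\tau_k\ge\tau_n\ge(1-o(1))\ts$.

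Every orbit of edges touches every vertex, and $|\partial S|=o(|S|)$. So $J$ contains at least $|S|/4$ edges of each orbit. A random automorphic image of $J$ therefore shows that $H$ is $k$-homogeneous. Apply Theorem~\ref{thm:main}(2). \qed

\appendix

\section{Missing proof of the closure lemma}\label{app:closure}

\noindent\textbf{Proof of Lemma~\ref{lem:closure}.}
Start with $B=B_0$. As long as some $S$ violates \eqref{eq:closed}, add it to $B$. We show that every component $U$ of the subgraph induced by $B$ always satisfies
\[
|U|\le k,\qquad e(U)\ge(1+\eta/2)\rho\,|U\setminus B_0|,\qquad|U\cap B_0|\ge\eta|U|/3.
\]
These properties hold initially, the first by the hypothesis on $B_0$.

Adding $S$ merges it with some old components into a new component $U$. The second property persists because $S$ violates \eqref{eq:closed}. If $|U|>k$, then
\[
|U\cap B_0|\ge(\eta/3)(|U|-|S|)\ge\eta|U|/4,
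\]
contrary to the hypothesis. So $|U|\le k$, and hence $e(U)\le\rho|U|$. Together with the second property, this gives $|U\cap B_0|\ge\eta|U|/(2+\eta)\ge\eta|U|/3$.

Summing the third property over components gives $|B|\le3|B_0|/\eta$. \qed

\section{Thresholds of regular graphs}\label{app:graphs}

Let $H$ be connected and $d$-regular. It has at most $nd^{n-1}$ automorphisms, so $\ts=(2+o(1))(\log n)/d$.

If $\tau_n\ge(1-o(1))\ts$, then $H$ is uniformly sparse. Indeed, \eqref{eq:pi1} and a union bound over subsets of $H$ give
\[
\Pr[|H\cap H^*|=\ell]\le2^m\ee^n\ee^{-\ell\tau_n}.
\]
If $H$ is $d$-edge-connected, every nonempty proper subset has $e(S)\le d(|S|-1)/2$. So $\tau_n\ge(1-o(1))\ts$ by \eqref{eq:pi2}.

Connected vertex-transitive graphs of degree $d$ are $d$-edge-connected \cite{Mad71}. So are random $d$-regular graphs with $d\ge3$, with high probability \cite{Bol01}. For edge-transitive graphs, use Corollary~\ref{cor:examples}(1) with $k=n$, where $\Phi(n)=0$.

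\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:examples}(1).}
Let $\rho_k$ be as in \eqref{eq:rho}. A connected set attaining it gives $\tau_k\le(\log n)/\rho_k$ by \eqref{eq:pi2}. For the reverse bound, by \eqref{eq:pi2} it suffices to show that
\[
|J|\le(1+o(1))\rho_k\,(v(J)-1)
\]
for connected $J$ with $v(J)\le k$. This is immediate when $v(J)>k/2$.

Let $J$ maximize $a=|J|/(v(J)-1)$ among connected subgraphs with at most $k/2$ vertices. Then every nonempty set $U$ of at most $k/2$ vertices has $e(U)\le a(|U|-1)$.

Start with $S=V(J)$. While $|S|\le k/2$, choose an edge leaving $S$ and an automorphic image $J'$ of $J$ containing it, and add $V(J')$ to $S$. The inequality $e(S)\ge a(|S|-1)$ is preserved, because
\[
e(S\cup V(J'))\ge e(S)+|J'|-e(S\cap V(J'))\ge a(|S\cup V(J')|-1).
\]
The process ends with $k/2<|S|\le k$. Therefore $a\le(1+o(1))\rho_k$. \qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:examples}(2).}
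We use the configuration model, which is simple with probability bounded away from zero. With high probability it has at most $\log n$ cycles of length below any fixed bound \cite{Bol01}.

Fix $a\in(0,1)$. Expose the partners of the half-edges of a set of $v\le k$ vertices one at a time. Each of the at most $dv$ steps lands in the set with conditional probability at most $2v/n$. So the probability that some such set spans at least $(1+a)v$ edges is at most
\[
\sum_{v\le k}\Big(\frac{\ee n}v\Big)^v2^{dv}\Big(\frac{2v}n\Big)^{(1+a)v}\le\sum_{v\ge1}\big(\ee\,2^{d+1}(2k/n)^a\big)^v=o(1).
\]

Outside these events, consider a connected $J\subseteq H$ with $v\le k$ vertices. If $v>1/a$, then $\tau(J)\ge\frac{1-a}{1+a}\log(n/d)$ by \eqref{eq:pi2}. Otherwise $J$ is a tree or is unicyclic. Trees have $\tau(J)\ge\log(n/d)$. Unicyclic graphs have $\emb(J,H)=O(\log n)$, and so $\tau(J)\ge(1-o(1))\log n$.

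Letting $a\to0$ slowly gives $\tau_k\ge(1-o(1))\log n$. A single edge has $\tau(J)=\log(n/d)$. This gives the matching upper bound, and a uniformly random edge witnesses homogeneity. \qed

\section{R\'enyi stability implies concentration}\label{app:renyi}

Assumption 1 of \cite{HL26} gives, for each fixed $t\in(0,1/2)$, an order $\alpha\in(0,1)$ with $(1-\alpha)\KL\to\infty$ and $D_\alpha(\cP\|\cQ)\ge(1-t)\KL$. In particular, $\KL\to\infty$. Since $\E_\cP L^{\alpha-1}=\ee^{-(1-\alpha)D_\alpha}$, Markov's inequality gives
\[
\cP[\log L\le(1-2t)\KL]\le\ee^{-(1-\alpha)t\KL}\to0.
\]
The negative part of $\log L$ has $\cP$-mean at most $1$. Hence
\[
\E_\cP|\log L-\KL|=2\,\E_\cP(\KL-\log L)_+\le(4t+o(1))\KL.
\]
As $t$ is arbitrary, the weights are concentrated.

\end{document}
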